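\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Cc}{\mathbb C}\newcommand{\Pp}{\mathbb P}
\newcommand{\Qq}{\mathbb Q}\newcommand{\Zz}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}\newcommand{\Gabs}{\mathrm G}
\DeclareMathOperator{\Ric}{Ric}\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Parametric extensions in several parameters]
{Groups with no parametric Galois extension in several parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\`ebes found finite groups with no parametric Galois extension in one
parameter. We treat any number $d$ of parameters. Over a number field,
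$S_n$ and $A_n$ have no parametric extension in $d$ parameters once $n$ is
large, and finitely many extensions do not suffice either. For $d=2$ this
holds for $n\geq 24$ and for the Monster. These results use the
Bombieri--Lang conjecture, of which proofs were recently announced, and,
only for $d\geq4$, the abundance conjecture. Over $\Cc(U)$ we characterize
the parametric extensions unconditionally, for every $d$. In particular,
two parameters suffice exactly for the finite subgroups of the plane
Cremona group. The main tools are a bound for simple groups acting on
singular Calabi--Yau varieties and a comparison theorem for the branch
points of specializations.
\end{abstract}

\maketitle

\section{Introduction}

Let $F/k(T_1,\dots,T_d)$ be a $k$-regular Galois extension of group $G$,
and let $K\supset k$. The extension is \emph{$K$-parametric} if every
Galois extension of $K$ with group contained in $G$ is its specialization
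at some unbranched point of $\Pp^d(K)$. For $d=1$, D\`ebes \cite{D} gave
the first groups with no such extension, in three situations: $k=\Cc$ and
$K=\Cc(U)$; $k=\Qq$ and $K=\Qq(U)$; and, under a diophantine hypothesis,
$k=K=\Qq$. His examples include large symmetric and alternating groups and
the Monster.

The case $d=1$ has progressed since. Over $\Cc(U)$, only the subgroups of
${\rm PGL}_2(\Cc)$ have a parametric extension \cite{DKLN}. Over number
fields, unconditional examples were obtained from Faltings' theorem
\cite{KL} and from local obstructions \cite{KLN}.

The local method stops there. K\"onig and Neftin \cite{KN} showed that,
for every $G$, one cover of dimension $2$ yields all local $G$-extensions
at almost all primes. They expect nevertheless that the dimension needed
to obtain all global $G$-extensions from finitely many covers is
unbounded. They leave open whether more than two parameters are ever
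needed for a group with a generic extension. For special number fields,
$R$-equivalence prevents a \emph{single} extension from being parametric,
for example for $\Zz/8\Zz$ \cite{CT,KrN}. That obstruction is void for
groups with a generic extension, such as $S_n$.

\medskip\noindent
1.1. \textbf{Number fields.} Let $k$ be a number field. Subject to the
inputs of \S1.2, we prove the following (Theorem \ref{thm:nf}).

\smallskip\noindent
(*) \emph{For every $d$, the groups $S_n$ and $A_n$ with $n\geq n_0(d)$
have no $k$-parametric extension $F/k(T_1,\dots,T_d)$. For $d=2$ this
holds for $n\geq24$ and for the Monster. It remains true if one allows
finitely many covers, of arbitrary varieties of dimension $d$.}

\medskip\noindent
1.2. \textbf{The two inputs.} We use these statements.

\smallskip\noindent
$({\rm BL}_d)$ \emph{If $W$ is a variety of general type over a number
field and $1\leq\dim W\leq d$, its rational points are not Zariski dense.}

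\smallskip\noindent
$({\rm Ab}_d)$ \emph{For a smooth projective complex variety of dimension
at most $d$, the Kodaira dimension $\kappa$ equals the numerical dimension
$\kappa_\sigma$.}

\smallskip
The first is the Bombieri--Lang conjecture. Two proofs of it in all
dimensions have been announced, one by Alp\"oge and a collaborator and one
by OpenAI; see the account in \cite{EC}. We have not checked these proofs,
so we keep $({\rm BL}_d)$ as an explicit hypothesis. The second is the
abundance conjecture, which is a theorem for $d\leq3$ \cite{FA}. Thus (*)
rests on Bombieri--Lang alone for $d=2,3$, and is conditional on abundance
as well for $d\geq4$.

\medskip\noindent
1.3. \textbf{The field $\Cc(U)$.} Here no hypothesis is needed and the
answer is complete (Theorem \ref{thm:C}).

\smallskip\noindent
(**) \emph{A Galois cover of group $G$, of any dimension, is
$\Cc(U)$-parametric if and only if its unramified locus contains a
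$G$-stable rationally connected subvariety.}

\smallskip\noindent
For $d=1$ this gives back ${\rm PGL}_2(\Cc)$, and for $d=2$ it gives the
plane Cremona group. For each $d$ it leaves only finitely many non-abelian
simple groups. It is an equivariant relative of the converse theorem of
Graber, Harris, Mazur and Starr \cite{GHMS}. We have no such
characterization over number fields, where our method does not reach the
groups ${\rm PSL}_2(\mathbb F_p)$.

\medskip\noindent
1.4. \textbf{The tools.} For (*) we show that a variety with a faithful
action of a large simple group dominates a variety of general type. The
main difficulty is to exclude actions on singular Calabi--Yau varieties.
We do this unconditionally, by volume comparison for their Ricci-flat
metrics (Theorem \ref{thm:CY}). For (**) we bound the number of
algebraically independent branch points of a specialization
(Theorem \ref{thm:comp}).

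\medskip
In \S\ref{sec:main} we state the results and derive them from these two
theorems, which are proved in \S\ref{sec:CY} and \S\ref{sec:comp}. The
appendix (\S\ref{sec:app}) states the known results (A1)--(A8) that we
quote.

\medskip\noindent
\textsc{Basic terminology.} Fields have characteristic $0$, and $\Gabs_K$
is the absolute Galois group of $K$. A \textbf{\emph{$G$-cover}} over $k$
is a $G$-torsor $X\to B$, with $G$ finite and $B$ a reduced
quasi-projective $k$-scheme. Its dimension is that of $B$. The base may be
disconnected, so a finite set of covers is again a cover. An extension
$F/k(T_1,\dots,T_d)$ is identified with the cover it defines over the
complement of its branch locus in $\Pp^d$.

The fiber at $t\in B(K)$ defines a homomorphism
$\varphi_t:\Gabs_K\to G$, up to conjugation. The fixed field of its kernel
is the \textbf{\emph{specialization}} at $t$. The cover is
\textbf{\emph{$K$-parametric}} if every Galois extension of $K$ with group
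contained in $G$ is a specialization. For $\varphi:\Gabs_K\to G$, let
$X^\varphi$ be the twist of $X_K$. By the
\textbf{\emph{twisting lemma}} (see \cite[\S4]{D}), $\varphi_t$ is
conjugate to $\varphi$ if and only if $t$ lifts to $X^\varphi(K)$.

A scheme of finite type over $k$ with a $k(U)$-point has a $k$-point.
Hence $k(U)$-parametric implies $k$-parametric, and (*) also holds for
$K=k(U)$. Birational properties of a variety are those of its smooth
projective models. These can be chosen equivariant for any finite group
action.

\section{Main results}\label{sec:main}

\subsection{Groups with no parametric extension over a number field}

\begin{theorem}\label{thm:nf}
Let $k$ be a number field. Assume $({\rm BL}_d)$ and one of the following:
\begin{itemize}
\item[(a)] $d=2$ and $H=(\Zz/2\Zz)^{12}$;
\item[(b)] $({\rm Ab}_d)$ holds, for example $d\leq3$, and
$H=(A_m)^{d+1}$ with $m$ at least some constant $m(d)$.
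\end{itemize}
Let $G$ be a finite group containing $H$ and let $X\to B$ be a $G$-cover
over $k$ of dimension at most $d$. Then infinitely many Galois extensions
of $k$ of group $H$ are not specializations of $X\to B$.
\end{theorem}

Statement (*) follows. Indeed $A_n$ contains $(A_m)^{d+1}$ if
$n\geq m(d+1)$, the group $A_{24}$ contains a product of six Klein
four-groups, and the subgroup $2^{1+24}$ of the Monster contains
$(\Zz/2\Zz)^{12}$. For $G=H$, the missing extensions have group exactly
$G$, which gives the unboundedness expected in \cite{KN}.

\subsubsection{General criterion}

\begin{definition}
A finite group is \emph{$j$-large} if every irreducible
$\overline\Qq$-variety of dimension at most $j$ on which it acts
faithfully has a dominant rational map to a variety of general type of
positive dimension. In particular, $0$-large means non-trivial.
\end{definition}

For $d=1$, the next argument is essentially that of K\"onig and Legrand
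\cite[\S3.2]{KL}.

\begin{criterion}\label{crit}
Assume $({\rm BL}_d)$. For $0\leq j\leq d$, let $\Gamma_j$ be a $j$-large
group which is a regular Galois group over $k$. Then the conclusion of
Theorem \ref{thm:nf} holds for $H=\Gamma_0\times\dots\times\Gamma_d$.
\end{criterion}

\begin{proof}
Put $H_j=\Gamma_0\times\dots\times\Gamma_j$. We prove by induction on $j$:

\smallskip\noindent
$(\dagger)$ \emph{For every $H_j$-cover $X\to B$ of dimension at most $j$
and every finite extension $k'/k$, there is $\varphi:\Gabs_k\to H_j$ with
$\varphi(\Gabs_{k'})=H_j$ which is conjugate to no $\varphi_t$,
$t\in B(k)$.}

\smallskip
For $j=-1$ the group is trivial and $B$ is empty, so $(\dagger)$ holds.
Let $j\geq0$. Stratify $B$ and discard the strata without $k$-points. We
may then assume that $B$ is a disjoint union of smooth geometrically
connected varieties $B_i$. Let $X_i$ be the preimage of $B_i$.

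Suppose that $X_i$ is geometrically disconnected. Enlarge $k'$ so that its
geometric components are defined over $k'$. Then
$\varphi_t(\Gabs_{k'})\neq H_j$ for all $t\in B_i(k)$, and $B_i$ may be
discarded too. So we may assume that each $X_i$ is geometrically
irreducible.

By Hilbert's irreducibility theorem there is $\psi:\Gabs_k\to\Gamma_j$
with $\psi(\Gabs_{k'})=\Gamma_j$. Twist $X$ by $\psi$. The action of
$H_{j-1}$ commutes with that of $\Gamma_j$, so we obtain an
$H_{j-1}$-cover
\[
X^\psi\longrightarrow B'=(X/H_{j-1})^\psi .
\]
Over $\overline\Qq$, each component of $B'$ is irreducible with a free
action of $\Gamma_j$. Over some number field it therefore dominates a
variety of general type of positive dimension. By $({\rm BL}_d)$, the
Zariski closure $B''$ of $B'(k)$ has dimension at most $j-1$.

Apply the induction hypothesis to the restriction of $X^\psi$ to $B''$,
and to the compositum of $k'$ with the field cut out by $\psi$. This gives
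$\varphi':\Gabs_k\to H_{j-1}$, and $\varphi=(\varphi',\psi)$ maps
$\Gabs_{k'}$ onto $H_j$. Suppose that $\varphi$ is conjugate to some
$\varphi_t$. The fiber of $X^\psi$ above $t$ is then
$H_{j-1}\times\Gamma_j$, with the Galois action
\[
\sigma(h,\gamma)=
\bigl(\varphi'(\sigma)h,\ \psi(\sigma)\gamma\psi(\sigma)^{-1}\bigr).
\]
The subset $H_{j-1}\times\{1\}$ is stable. It is the fiber above a point
of $B'(k)=B''(k)$ whose homomorphism is $\varphi'$. This contradiction
proves $(\dagger)$.

Now let $X\to B$ be a $G$-cover of dimension at most $d$. Apply
$(\dagger)$ to the disjoint union of the $H$-covers $X\to X/\iota(H)$,
where $\iota$ runs over the embeddings of $H$ in $G$. If the field cut out
by the resulting $\varphi$ were the specialization at $t\in B(k)$, we
would have $\varphi_t=\iota\circ\varphi$ for some $\iota$. Then $t$ would
lift to a $k$-point of $X/\iota(H)$ with homomorphism $\varphi$, which is
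excluded. Varying $k'$ gives infinitely many such fields.
\end{proof}

\subsubsection{Large groups}
Our first tool is the following unconditional statement.

\begin{theorem}\label{thm:CY}
Let $X$ be a smooth projective complex variety of dimension $n$ with
$\kappa(X)=\kappa_\sigma(X)=0$. Every non-trivial finite group acting
faithfully on $X$ has a non-trivial complex representation of degree at
most $7^{6n}$.
\end{theorem}

\begin{corollary}\label{cor:large}
{\rm (a)} The group $(\Zz/2\Zz)^4$ is $1$-large, and $(\Zz/2\Zz)^7$ is
$2$-large.

{\rm (b)} Under $({\rm Ab}_d)$, all but finitely many non-abelian finite
simple groups are $d$-large.
\end{corollary}

\begin{proof}
(a) An elementary abelian $2$-group acting faithfully on a curve of genus
at most $1$ has rank at most $3$. Let such a group act faithfully on a
smooth projective surface that dominates no variety of general type of
positive dimension. We go through the birational classification.

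An irrational ruled, bielliptic or properly elliptic surface has a
canonical fibration. Its base and general fiber have genus at most $1$, so
the rank is at most $3+3$. For a rational, Enriques or K3 surface,
$\chi(\Oo)$ is $1$ or $2$, and the rank is at most $5$ by (A4). On an
abelian surface the translations contribute at most $4$, and the linear
part, which lies in ${\rm GL}_2$, at most $2$. So the rank is always at
most $6$.

(b) Let the non-abelian simple group $\Gamma$ act faithfully on $X$, with
$\dim X\leq d$. Among the equivariant dominant rational maps
$X\dashrightarrow W$ with $\Gamma$ acting faithfully on $W$, choose one
with $\dim W$ minimal. Then $\dim W\geq1$. Suppose that $W$ is not of
general type.

If $W$ is uniruled, let $W\dashrightarrow W'$ be its rationally connected
fibration (A1). Otherwise $\kappa(W)\geq0$ by (A1) and $({\rm Ab}_d)$, and
we take the Iitaka fibration. In both cases the map is equivariant and
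$\dim W'<\dim W$. As $\Gamma$ is simple, it acts trivially on $W'$. Hence
it acts faithfully on a very general complex fiber.

If this fiber is rationally connected, (A3) bounds $|\Gamma|$ in terms of
$d$. Otherwise it has $\kappa=0$, hence $\kappa_\sigma=0$ by
$({\rm Ab}_d)$. By Theorem \ref{thm:CY}, $\Gamma$ has a faithful
representation of degree at most $7^{6d}$. Jordan's theorem on finite
linear groups then bounds $|\Gamma|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nf}]
Use Criterion \ref{crit}. In case (a), take elementary abelian $2$-groups
of ranks $1$, $4$ and $7$. In case (b), take $\Gamma_j=A_m$ for all $j$.
All these groups are regular Galois groups over $\Qq$.
\end{proof}

\subsection{Parametric extensions over $\Cc(U)$}

\begin{theorem}\label{thm:C}
For a $G$-cover $X\to B$ over $\Cc$, the following are equivalent:
\begin{itemize}
\item[(i)] it is $\Cc(U)$-parametric;
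\item[(ii)] every Galois extension $L/\Cc(U)$ of group $G$ is a
specialization;
\item[(iii)] $X$ contains an irreducible $G$-stable rationally connected
subvariety.
\end{itemize}
\end{theorem}

Our second tool plays the role that the comparison theorem of \cite{D}
plays for $d=1$.

\begin{theorem}\label{thm:comp}
Let $X\to B$ be a $G$-cover of dimension at most $d$ over an algebraically
closed field $k_0\subset\Cc$, and assume that $X_\Cc$ does not satisfy
{\rm (iii)}. Let $L/\Cc(U)$ be a specialization of group $G$, with branch
points $t_1,\dots,t_r$, inertia classes $C_i$ and ramification indices
$e_i$. Then, for some proper normal subgroup $N$ of $G$,
\[
\operatorname{trdeg}_{k_0}k_0(t_1,\dots,t_r)\ \leq\
r+d-\sum_{C_i\not\subset N}\frac1{e_i}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Clearly (i) implies (ii). Let $Z\subset X$ be as in (iii). By (A2), every
twist $Z^\varphi$ over $\Cc(U)$ has a rational point, and the twisting
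lemma gives (i).

Assume (ii). We may suppose $G\neq1$. The cover descends to a countable
algebraically closed field $k_0$. Form a tuple by listing each element
$g\neq1$ of $G$ exactly $(d+1)\operatorname{ord}(g)$ times in a row, where
$d=\dim B$. Its entries generate $G$ and have product $1$. By the Riemann
Existence Theorem, it describes an extension $L/\Cc(U)$ of group $G$ whose
branch points are algebraically independent over $k_0$. For every proper
normal subgroup $N$, the sum in Theorem \ref{thm:comp} is at least $d+1$.
The inequality fails, so (iii) holds.
\end{proof}

\begin{corollary}
{\rm (a)} A finite group has a $\Cc(U)$-parametric extension
$F/\Cc(T_1,T_2)$ if and only if it embeds in ${\rm Bir}(\Pp^2_\Cc)$.

{\rm (b)} For $p$ prime, $(\Zz/p\Zz)^n$ has a $\Cc(U)$-parametric
extension $F/\Cc(T_1,\dots,T_d)$ if and only if
$d\geq n-\lfloor n/p\rfloor$.

{\rm (c)} For each $d$, only finitely many non-abelian simple groups have
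such an extension, and $S_n$ has none if $n\geq4d+2$.
\end{corollary}

\begin{proof}
Rationally connected varieties of dimension at most $2$ are rational.
Conversely, if $G$ acts faithfully on $F=\Cc(x,y)$, then $F^G$ is rational
by Castelnuovo's theorem, and $F/F^G$ satisfies (iii). This proves (a).
Part (c) and the necessity in (b) follow from (A3) and (A4).

For the sufficiency in (b) we use Esser's example from \cite[\S3]{KZ}. The
Fermat hypersurface of degree $p$ in $\Pp^p$ is Fano, hence rationally
connected, and its quotient by the diagonal group $(\Zz/p\Zz)^p$ is
$\Pp^{p-1}$. Write $n=ap+b$ with $0\leq b<p$. Take the product of $a$ such
hypersurfaces and $b$ lines with an action of $\Zz/p\Zz$. It has dimension
$n-a$ and rational quotient. For larger $d$, add variables with trivial
action.
\end{proof}

\section{Finite groups acting on Calabi--Yau varieties}\label{sec:CY}

We prove Theorem \ref{thm:CY}. The main step is the Bishop--Gromov
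inequality for a singular Ricci-flat metric. Reaching it through the heat
flow is the strategy of Honda \cite{Ho} and Sz\'ekelyhidi \cite{Sz}. It
was carried out under an approximation hypothesis in \cite{Sz}, and in
dimension $3$ in \cite{FGS}. We give a proof in all dimensions, based on
Lemma \ref{lem:bochner}. The letter $C$ denotes constants independent of
the index $j$ below.

\subsection{The metric}
Let $G$ act faithfully on $X$, and write $K_X\sim_\Qq D\geq0$. By (A5),
$N_\sigma(K_X)\leq D$ and these divisors are numerically equivalent, so
they are equal. Let $A$ be a $G$-linearized ample divisor, and let $Y$ be
the ample model of $K_X+tA$ for a small rational $t>0$. The group $G$ acts
on $Y$. By (A5), the birational contraction $X\dashrightarrow Y$ contracts
$D$, so $K_Y\sim_\Qq0$. A pluricanonical form trivializing a multiple of
$K_Y$ is regular on $X$, hence on every smooth model. Thus $Y$ has
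canonical singularities.

We use the notation of (A6), with a $G$-invariant form $\omega_Y$. By
uniqueness, $G$ acts by isometries on the Ricci-flat manifold
$(M,\omega)$. This manifold is connected and of finite volume, but need
not be complete. Let $W^{1,2}$ be the space of functions, or of $1$-forms,
on $M$ which are square integrable together with their covariant
derivative. Part (a) below is due in substance to Guenancia \cite{Gu}, and
part (b) is standard.

\begin{lemma}\label{lem:approx}
{\rm (a)} $\int_{\widetilde Y}|\Ric\omega_j|_{\omega_j}\,\omega_j^n\to0$.

{\rm (b)} Smooth compactly supported functions, resp.\ $1$-forms, are
dense in $W^{1,2}$.
\end{lemma}

\begin{proof}
(a) Put $\rho_{ij}=\varepsilon_j/(|s_i|^2+\varepsilon_j)$. The function
$x\mapsto\log(e^x+\varepsilon_j)$ is convex, so
$\Theta_{ij}\geq\rho_{ij}\theta_i\geq-C\rho_{ij}\widetilde\omega$. The
norm of a positive form is bounded by its trace. Hence
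\[
\int|\Theta_{ij}|_{\omega_j}\,\omega_j^n\leq
C\int\Theta_{ij}\wedge\omega_j^{n-1}
+C\int\rho_{ij}\,\widetilde\omega\wedge\omega_j^{n-1}.
\]
The first integral on the right is $E_i\cdot[\omega_j]^{n-1}$. It tends to
$0$ because $E_i$ is exceptional.

The measures $\widetilde\omega\wedge\omega_j^{n-1}$ converge on compact
subsets of $M$ to $\widetilde\omega\wedge\omega^{n-1}$. Their total masses
tend to $[\widetilde\omega]\cdot[\pi^*\omega_Y]^{n-1}$. This number is the
mass of the limit on $M$, since a product of currents with bounded
potentials does not charge divisors. So no mass escapes from $M$. As
$0\leq\rho_{ij}\leq1$ and $\rho_{ij}\to0$ locally uniformly on $M$, the
second integral tends to $0$ too.

(b) Put $\lambda=\sum_i\log|s_i|^2-c$, with $c$ chosen so that
$\lambda\leq-1$, and put $\psi=-\log(-\lambda)$. The current
$dd^c\psi+C\widetilde\omega$ is positive, and on $M$ it dominates
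$d\psi\wedge d^c\psi$. Integrating against $\omega_j^{n-1}$ and using
Fatou's lemma gives $\int_M|d\psi|^2<\infty$.

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and
to $1$ on $[1,\infty)$. The functions $\chi_l=\chi(\psi+l)$ have compact
support in $M$, tend to $1$, and satisfy $\int|d\chi_l|^2\to0$. So
$\chi_l\alpha\to\alpha$ for every bounded $\alpha\in W^{1,2}$. A general
$\alpha$ is the limit of its truncations $\alpha/\max(1,|\alpha|/l)$.
Compactly supported elements can be smoothed.
\end{proof}

\subsection{A Hessian estimate}
Bochner's formula involves $\int\Ric(\nabla u,\nabla u)$, which Lemma
\ref{lem:approx} does not control. The following truncated form avoids
this term.

\begin{lemma}\label{lem:bochner}
Let $u$ be a smooth real function on a compact K\"ahler manifold of
dimension $n$, and let $a>0$. Then, with $c_n$ depending only on $n$,
\[
\int\frac{|\Hess u|^2}{(1+|du|^2/a^2)^2}\ \leq\
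c_n\Bigl(\int(\Delta u)^2+a^2\int|\Ric|\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\nabla=\nabla'+\nabla''$ be the Chern connection of the holomorphic
cotangent bundle, and $\Theta$ its curvature. For a smooth section
$\sigma$, put $\rho=1+|\sigma|^2$ and
$\beta=\langle\nabla\sigma,\sigma\rangle=\beta'+\beta''$. Since
$d\rho=\beta+\bar\beta$,
\[
d(\beta/\rho)=
\frac{\langle\Theta\sigma,\sigma\rangle
-\langle\nabla\sigma\wedge\nabla\sigma\rangle}{\rho}
+\frac{\beta\wedge\bar\beta}{\rho^2}.
\]
Let $\Lambda$ be contraction with the K\"ahler form. For a $1$-form
$\gamma=\gamma'+\gamma''$, decomposed by type,
$\Lambda(i\gamma\wedge\bar\gamma)=|\gamma'|^2-|\gamma''|^2$. By Stokes'
theorem, the contraction of an exact $2$-form has integral $0$. Therefore
\[
\int\Bigl(\frac{|\nabla'\sigma|^2}{\rho}-\frac{|\beta'|^2}{\rho^2}\Bigr)
=\int\Bigl(\frac{|\nabla''\sigma|^2}{\rho}-\frac{|\beta''|^2}{\rho^2}\Bigr)
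+\int\frac{\langle i\Lambda\Theta\sigma,\sigma\rangle}{\rho}.
\]
We have $|\beta'|\leq|\sigma|\,|\nabla'\sigma|$, and $i\Lambda\Theta$ is
the Ricci endomorphism up to a constant factor. So
\[
\int\rho^{-2}|\nabla'\sigma|^2\leq\int|\nabla''\sigma|^2+c_n\int|\Ric|.
\]
Take $\sigma=\partial u/a$. The Hessian of $u$ consists of
$\nabla'\partial u$, $\nabla''\partial u$ and their conjugates. On a
compact K\"ahler manifold,
$\int|\nabla''\partial u|^2=\int|\partial\bar\partial u|^2$ is a fixed
multiple of $\int(\Delta u)^2$. The lemma follows.
\end{proof}

\subsection{Volume comparison}
On $M$, let $P_t=e^{t\Delta}$ on functions and $Q_t=e^{-t\nabla^*\nabla}$
on $1$-forms be the semigroups of the Friedrichs extensions. By Lemma
\ref{lem:approx}(b), their form domains are the spaces $W^{1,2}$. The
first is sub-Markovian, and Kato's inequality gives
$|Q_t\alpha|\leq P_t|\alpha|$.

\begin{lemma}\label{lem:BL}
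For every function $f\in W^{1,2}$ and every $t>0$,
\[
|dP_tf|^2+\frac tn(\Delta P_tf)^2\leq P_t(|df|^2).
\]
\end{lemma}

\begin{proof}
We first show that $dP_t=Q_td$. Let $f\in C_c^\infty(M)$ and $s>0$. Solve
$u_j-s\Delta_ju_j=f$ on $(\widetilde Y,\omega_j)$. By the maximum
principle, $u_j$ and $\Delta_ju_j$ are uniformly bounded. The volumes are
bounded, so $\int|du_j|^2$ and $\int(\Delta_ju_j)^2$ are bounded too. By
elliptic regularity, a subsequence converges smoothly on compact subsets
of $M$ to some $u\in W^{1,2}$ with $u-s\Delta u=f$. By Lemma
\ref{lem:approx}(b), $u=(1-s\Delta)^{-1}f$.

Apply Lemma \ref{lem:bochner} to $u_j$. Let $j\to\infty$ with $a$ fixed,
using Lemma \ref{lem:approx}(a) and Fatou's lemma. The resulting bound
does not depend on $a$. Letting $a\to\infty$ gives $\Hess u\in L^2$, that
is, $du\in W^{1,2}$.

As $M$ is Ricci-flat, Weitzenb\"ock's formula gives
$(1+s\nabla^*\nabla)du=df$. Since $du$ lies in the form domain,
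\[
d(1-s\Delta)^{-1}f=(1+s\nabla^*\nabla)^{-1}df .
\]
By density this holds for all $f\in W^{1,2}$. Iterate it $l$ times with
$s=t/l$ and let $l\to\infty$. This gives $dP_tf=Q_tdf$.

Now take $f,h\in C_c^\infty(M)$ with $h\geq0$. For $0\leq s\leq t$, put
$\alpha_s=dP_sf=Q_sdf$ and $h_s=P_{t-s}h$. Both are uniformly bounded and
lie in $W^{1,2}$. Hence $h_s\alpha_s$ and $|\alpha_s|^2$ lie in $W^{1,2}$,
and
\begin{align*}
\frac d{ds}\int h_s|\alpha_s|^2
&=-2\int\langle\nabla\alpha_s,\nabla(h_s\alpha_s)\rangle
+\int\langle dh_s,d|\alpha_s|^2\rangle\\
&=-2\int h_s|\Hess P_sf|^2\\
&\leq-\frac1n\int h_s(\Delta P_sf)^2
\ \leq\ -\frac1n\int h\,(\Delta P_tf)^2 .
\end{align*}
The first inequality holds because $M$ has real dimension $2n$. The second
is Jensen's inequality for $P_{t-s}$. Integrating over $[0,t]$ proves the
lemma for $f\in C_c^\infty(M)$. The general case follows by density.
\end{proof}

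Let $\overline M$ be the completion of $M$ for its length metric, with the
volume measure extended by zero. The subset $M$ is open, dense and of full
measure. Bounded Lipschitz functions on $\overline M$ lie in $W^{1,2}$ and
include $C_c^\infty(M)$. By Lemma \ref{lem:approx}(b), the Cheeger energy
of $\overline M$ is thus the Dirichlet energy on $W^{1,2}$. A function
with $|df|\leq1$ on $M$ is $1$-Lipschitz for the length metric. So Lemma
\ref{lem:BL} allows us to apply (A7) with $N=2n$:
\begin{equation}\label{eq:BG}
\vol B(x,R)\leq(R/r)^{2n}\vol B(x,r)\qquad(x\in M,\ 0<r\leq R).
\end{equation}

\subsection{Proof of Theorem \ref{thm:CY}}
Choose $x\in M$ not fixed by $G$, and put
\[
\delta=\max_{g\in G}\operatorname{dist}(x,gx),\qquad
\Sigma=\{g\in G:\operatorname{dist}(x,gx)<\delta/3\}.
\]
Let $g_1x,\dots,g_lx$ be a maximal subset of the orbit with mutual
distances at least $\delta/3$. The open balls $B(g_ix,\delta/6)$ are
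disjoint, have the same volume as $B(x,\delta/6)$, and lie in
$B(x,7\delta/6)$. By \eqref{eq:BG}, $l\leq7^{2n}$.

By maximality the sets $g_i\Sigma$ cover $G$, so
$|\Sigma|\geq7^{-2n}|G|$. A product of three elements of $\Sigma$ moves
$x$ by less than $\delta$, so $\Sigma^3\neq G$. By (A8), $G$ has a
non-trivial representation of degree at most $7^{6n}$. \qed

\section{Branch points of $\Cc(U)$-specializations}\label{sec:comp}

We prove Theorem \ref{thm:comp}. Let $\tau$ be the transcendence degree in
its statement, and let $\pi:Y\to\Pp^1_\Cc$ be the cover with function
field $L$. After a change of coordinate over $\Qq$, we may assume that
$\infty$ is not a branch point.

\subsection{Reduction to a non-uniruled variety}
The specialization gives an equivariant $k_0$-morphism
$\operatorname{Spec}L\to X$. The closure $Z$ of its image is irreducible
and $G$-stable. Let $Z\dashrightarrow R$ be its rationally connected
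fibration, with $R$ a smooth projective $G$-variety over $k_0$. Let $N$ be
the kernel of the action on $R$. If $N=G$, a general fiber would give a
subvariety as in (iii). So $N\neq G$.

The inclusion $k_0(R)\subset L$ defines an equivariant morphism
$f:Y\to R$, dominant over $k_0$. A non-zero section of a line bundle on
$R$ therefore has non-zero pull-back to $Y$. By (A1), $K_R$ is
pseudo-effective. Hence
\begin{equation}\label{eq:neg}
\deg f^*T_R\leq0 .
\end{equation}

Put $\mathcal E=(\pi_*f^*T_R)^G$, a vector bundle on $\Pp^1$ of rank
$\dim R\leq d$. The map $\pi^*\mathcal E\to f^*T_R$ is generically an
isomorphism. At a point $y$ above $t_i$, its image in the fiber is fixed
by the inertia group. If $C_i\not\subset N$, that group acts non-trivially
on $R$, hence on the tangent space at its fixed point $f(y)$. The
determinant of the map then vanishes at the $|G|/e_i$ points above $t_i$.
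With \eqref{eq:neg}, this gives
\begin{equation}\label{eq:deg}
\deg\mathcal E\leq-\sum_{C_i\not\subset N}1/e_i .
\end{equation}

\subsection{Moving the branch points}

\begin{lemma}\label{lem:h1}
We have $h^1(\Pp^1,\mathcal E)\leq r-\tau$.
\end{lemma}

\begin{proof}
A $k_0$-derivation of $\Cc(U)$ extends uniquely to $L$, and the extension
commutes with $G$. Its restriction to $k_0(R)$ is thus a rational section
of $\mathcal E$. This section is regular at a point if the derivation
preserves the local rings of $Y$ above that point.

Let $\theta$ be the section given by $d/dU$. It is non-zero, because $G$
acts non-trivially on $k_0(R)$ and so $k_0(R)\not\subset\Cc$. It has at
most simple poles at the $t_i$ and is regular elsewhere. So
$\mathcal L=\Oo(-\sum t_i)\,\theta$ is a subsheaf of $\mathcal E$. The
sequence $0\to\Oo(-\sum t_i)\to\Oo\to\Cc^r\to0$ gives a surjection
$\Cc^r\to H^1(\mathcal L)$.

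Extend each $k_0$-derivation $\delta$ of $\Cc$ by $\delta(U)=0$, and let
$s_\delta$ be the corresponding section. For $a\in\Cc$, the derivation
$\delta+\delta(a)\,d/dU$ kills $U-a$. It acts coefficientwise on Puiseux
series in $U-a$, so $s_\delta+\delta(a)\theta$ is regular at $a$. Likewise
$s_\delta$ is regular at $\infty$.

The sections $s_\delta$, away from the branch points, and
$s_\delta+\delta(t_i)\theta$, near $t_i$, therefore glue to a global
section of $\mathcal E/\mathcal L$. Up to sign, its coboundary in
$H^1(\mathcal L)$ is the image of $(\delta(t_1),\dots,\delta(t_r))$. As
$\delta$ varies, these vectors fill a subspace of $\Cc^r$ of dimension
$\tau$.

In characteristic $0$, the map
\[
\Omega_{k_0(R)/k_0}\otimes L\longrightarrow
\Omega_{L/k_0}=L\,dU\oplus(\Omega_{\Cc/k_0}\otimes L)
\]
is injective. So $\theta$ and the $s_\delta$ span the generic fiber of
$\mathcal E$. The sheaf $\mathcal E/\mathcal L$ on $\Pp^1$ is thus
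generically generated by global sections, and
$H^1(\mathcal E/\mathcal L)=0$. It follows that $H^1(\mathcal E)$ is the
cokernel of the coboundary map, which has dimension at most $r-\tau$.
\end{proof}

By the Riemann--Roch theorem and Lemma \ref{lem:h1},
\[
\deg\mathcal E+d\geq\chi(\mathcal E)\geq\tau-r .
\]
Together with \eqref{eq:deg}, this proves Theorem \ref{thm:comp}. \qed

\section{Appendix: results quoted}\label{sec:app}

\noindent
\textbf{(A1)} An irreducible variety $Z$ over an algebraically closed
field has a birationally canonical fibration $Z\dashrightarrow R$ with
rationally connected general fibers and non-uniruled base
\cite[IV.5]{Ko}, \cite{GHS}. A smooth projective non-uniruled variety has
pseudo-effective canonical class \cite{BDPP}.

\smallskip\noindent
\textbf{(A2)} A geometrically rationally connected variety over $\Cc(U)$
has Zariski dense rational points \cite{GHS}, \cite[IV.6.10]{Ko}.

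\smallskip\noindent
\textbf{(A3)} A finite group acting faithfully on a rationally connected
variety of dimension $d$ has a normal abelian subgroup of index bounded in
terms of $d$ \cite{PS,Bi}.

\smallskip\noindent
\textbf{(A4)} An abelian $p$-group acting faithfully on a smooth
projective variety $Z$ has rank at most
$v_p(\chi(\Oo_Z))+\frac p{p-1}\dim Z$ \cite[\S3]{KZ}. If $Z$ is rationally
connected, then $\chi(\Oo_Z)=1$.

\smallskip\noindent
\textbf{(A5)} Let $X$ be smooth projective with $K_X$ pseudo-effective,
and let $A$ be ample. The negative part
$N_\sigma(K_X)=\lim_{t\to0^+}N_\sigma(K_X+tA)$ is at most every effective
divisor $\Qq$-linearly equivalent to $K_X$. If $\kappa_\sigma(X)=0$, it is
numerically equivalent to $K_X$ \cite[III.1, V.1.12]{N}. For rational
$t>0$, the section ring of $K_X+tA$ is finitely generated. The map to its
Proj, the ample model, is a birational contraction which contracts the
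components of $N_\sigma(K_X+tA)$ \cite{BCHM}.

\smallskip\noindent
\textbf{(A6)} Let $Y$ be a projective variety with canonical singularities
and $K_Y\sim_\Qq0$. Let $M$ be its smooth locus and $\omega_Y$ a K\"ahler
form in an ample class. This class contains a unique Ricci-flat current
$\omega$ with bounded potentials, and $\omega$ is a smooth K\"ahler metric
on $M$ \cite{EGZ}.

It is approximated as follows \cite{EGZ,Gu}. Let $\pi:\widetilde Y\to Y$
be a log resolution which is an isomorphism over $M$, with exceptional
divisors $E_i$ and $K_{\widetilde Y}\sim_\Qq\sum a_iE_i$. Let $s_i$ be the
canonical section of $\Oo(E_i)$, let $\theta_i$ be the curvature of a
hermitian metric on this bundle, and let $\widetilde\omega$ be a K\"ahler
form on $\widetilde Y$. For suitable positive $t_j,\varepsilon_j\to0$, the
K\"ahler metrics $\omega_j\in[\pi^*\omega_Y+t_j\widetilde\omega]$ given by
Yau's theorem, with
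\[
\Ric\omega_j=-\sum_ia_i\Theta_{ij},\qquad
\Theta_{ij}=\theta_i+dd^c\log(|s_i|^2+\varepsilon_j),
\]
converge to $\omega$ smoothly on compact subsets of $M$. Curvature forms
are normalized here to represent first Chern classes.

\smallskip\noindent
\textbf{(A7)} Consider a complete separable length space with a finite
measure of full support. Assume that its Cheeger energy is quadratic, that
Sobolev functions with $|\nabla f|\leq1$ have $1$-Lipschitz
representatives, and that its heat flow satisfies
\[
|\nabla P_tf|^2+\frac{2t}N(\Delta P_tf)^2\leq P_t(|\nabla f|^2)
\]
for all Sobolev functions $f$ and all $t>0$. Then the space satisfies the
curvature-dimension condition ${\rm CD}(0,N)$ \cite{EKS}. Consequently
$\vol B(x,r)/r^N$ is non-increasing in $r$ \cite{St}.

\smallskip\noindent
\textbf{(A8)} Let $D$ be the least degree of a non-trivial complex
representation of a finite group $G\neq1$. If $\Sigma\subset G$ and
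$|\Sigma|>|G|/D^{1/3}$, then $\Sigma^3=G$ \cite{Go,NP}.

\end{document}
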